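# DOUBLE SCALING LIMITS AT UNSTABLE SINGULARITIES OF O(N) VECTOR SIGMA MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quartic O($N$) vector models with negative coupling are defined on a lattice by complex contours. We prove that the singular factor of their partition function has a double scaling limit, in finite and in infinite volume, for all sources with positive imaginary part. For $r$ vector fields in dimensions $D=1,2,3$ the limit is the $\mathrm{tr}\,\phi^3$ theory of a symmetric $r\times r$ matrix field. For a two-vector model in $D=1,2$ it is the $-\phi^4$ theory.

## 1. Introduction

O($N$) vector models describe branched polymers much as matrix models describe random surfaces, and they have a double scaling limit of the same kind [1,2]. Maeder and Rühl [3] traced this limit to the singularities of the large $N$ action. In spacetime dimension $D=0$ they treat several vector fields and obtain generalized Airy functions, with complex contours in the unstable cases. For $D>0$ they treat one vector field. A formal expansion then suggests that the partition function of a scalar field takes the place of the Airy function.

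The basic case, the singularity $A_2$ of the quartic model, lies at negative coupling. Zinn-Justin [4] derived its $\phi^3$ limit and the counterterms within perturbation theory; see also [5]. The consistency of the limit in $D=2$ was disputed in [6]. Bender, Moshe and Sarkar [7,8] made sense of it in $D=0$ and $D=1$ by PT-symmetric boundary conditions, and [8] leaves $D\ge2$ open. A stable $A_3$ point in $D=2$ was analysed by the $1/N$ expansion in [9]. We know of no earlier nonperturbative double scaling limit at an unstable singularity in $D\ge2$.

We prove such a limit for $A_2$ in all integer dimensions $0<D<4$, with no expansion and no restriction on the volume. The proof covers $r$ vector fields, where the singularity has corank $r(r+1)/2$. It also covers an unstable $A_3$ singularity in $D\le2$. The result is stated at the end of Section 2.

The method has three steps. The complex weight is represented exactly by a Langevin process in a Siegel half space (Section 3). For large sources this process is close to the solution of a small-data problem (Sections 4 and 5). Analyticity then carries the convergence to all sources (Section 6).

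Several ingredients are borrowed. The complex Langevin equation is due to Parisi and Klauder [10], and Lemma 3 makes rigorous, for our models, the formal argument of [11]. In $D=0$ the limiting equation is the Riccati equation of the white noise Schrödinger operator [12]. Its matrix version, with the contraction of the Siegel metric and the link to Kontsevich's Airy integrals, is studied by Fyodorov [13]. Contraction properties of self-consistent resolvent equations appear in [14]. Subtracting the free field is the device of Da Prato and Debussche [15], and the proof of (29) follows an idea of Otto and Weber [16].

## 2. Unstable singularities of quartic models

Let $\Lambda=(\mathbb Z/L\mathbb Z)^D$ with $L$ odd, so that differences of sites have unique shortest representatives. Fix $m>0$ and put
$$g=(-\Delta+m^2)^{-1},\qquad \Pi_k=(g^k)_{xx},\tag{1}$$
with $\Delta$ the nearest neighbour Laplacian. The kernel $g(x)$ is positive and decays exponentially, uniformly in $L$.

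We consider two models, labelled by $n$, with $\nu=n-1$ species of fields.

* For $n=2$ there are $r$ vectors, the columns of an $N\times r$ matrix $\Phi_+$, and $\sigma=\Phi_+^T\Phi_+$. Sums over $\pm$ contain only the term $+$.
* For $n=3$ we set $r=1$. There are two vectors $\Phi_\pm$, and $\sigma=\Phi_+^2-\Phi_-^2$.

For $\gamma>0$ and complex symmetric $r\times r$ matrices $\mu_x$, define
$$S=\tfrac12\sum_\pm\mathrm{tr}\,\Phi_\pm^T(-\Delta+m^2)\Phi_\pm+\sum_x\mathrm{tr}\Big(\tfrac12\mu_x\sigma_x-\tfrac\gamma4\sigma_x^2\Big),\tag{2}$$
$$Z(\mu)=\int d\Phi\;e^{-NS},\qquad\text{each component of }\Phi_\pm\text{ on }e^{\mp i\pi/4}\mathbb R .\tag{3}$$
The integral converges absolutely. For $n=2$ it is the analytic continuation of the stable model through the angle $\pi$ in the quartic coupling.

For $\mathrm{Im}\,\mu_x>0$, a Gaussian linearization of the quartic term gives
$$Z(\mu)=\text{const}\int d\rho\,\exp\Big\{-N\Big[\sum_x\frac{\mathrm{tr}(\rho_x-\mu_x)^2}{4\gamma}+\frac12\sum_\pm\mathrm{Tr}\log(\rho\pm g^{-1})\Big]\Big\}.\tag{4}$$
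Here $\rho_x$ runs over the real symmetric matrices, shifted by any fixed positive multiple of $i$. Scalars are identified with multiples of the unit matrix.

Put $\sigma_0=\Pi_1$ for $n=2$ and $\sigma_0=0$ for $n=3$. The point $\rho=0$ is a degenerate saddle point when $1/\gamma=\nu\Pi_2$ and $\mu/\gamma=\sigma_0$. On constant fields the action then starts with a positive multiple of $(-1)^n\mathrm{tr}\,\rho^{n+1}$. For $r=1$ these are the singularities $A_2$ and $A_3$, and both are unstable.

Now we scale. Let
$$\kappa=\frac\nu2\sum_xg(x)^2x_1^2,\qquad\beta=\nu\Pi_{n+1},\tag{5}$$
and define $a,b>0$ by
$$\beta b^\nu=\kappa a^2,\qquad N\kappa b^2=2a^{D-2}.\tag{6}$$
Thus $a\asymp N^{-\lambda}$ with $\lambda=(n-1)/[2(n+1)-D(n-1)]$, the exponent of [3]. From now on the lattice is given spacing $a$. We write $\rho=b\phi$ and $(f,f')=a^D\sum_x\mathrm{tr}\,ff'$. The couplings are deformed by a real number $s$ and a source $h$:
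$$\frac1\gamma=\nu\Pi_2+\kappa a^2(s+\delta_{n3}C_a),\qquad\frac{\mu_x}\gamma=\sigma_0+\kappa a^2b\,\big(h(x)+\delta_{n2}C_a\big).\tag{7}$$
The constant $C_a$ is given in (12). Removing a regular Gaussian factor leaves the singular factor
$$Y(h)=Z(\mu)\exp\Big(\frac N{4\gamma}\sum_x\mathrm{tr}\,\mu_x^2\Big)=\text{const}\int d\phi\;e^{-S_a(\phi)+(h,\phi)},\tag{8}$$
where neither the constant nor $S_a$ depends on $h$.

With $G^\pm=(b\phi\pm g^{-1})^{-1}$, the force $F=-a^{-D}\partial S_a/\partial\phi$ is
$$F(\phi)(x)=-c_1\phi(x)+c_2-\frac1{\kappa a^2b}\sum_\pm G^\pm_{xx},\tag{9}$$
where $c_1=1/(\gamma\kappa a^2)$ and $c_2=\sigma_0/(\kappa a^2b)+\delta_{n2}C_a$. If $b\|\phi\|_\infty$ is small, the Neumann series converges with exponentially decaying kernels. Its even orders cancel for $n=3$. This gives
$$F(\phi)=\mathcal L\phi-s\phi-B(-\phi)+C_a(-\phi)^{n-2}+\mathcal R,\qquad\|\mathcal R\|_\infty\le Ca^2\|\phi\|_\infty^{2n-1},\tag{10}$$
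where
$$\mathcal Lf(x)=\frac\nu{\kappa a^2}\sum_\xi g(\xi)^2\big(f(x+a\xi)-f(x)\big),\qquad B(\phi)(x)=\sum_\xi\Gamma(\xi)\,\phi(x+a\xi_1)\cdots\phi(x+a\xi_n).\tag{11}$$
The kernel $\Gamma(\xi)=g(\xi_1)g(\xi_2-\xi_1)\cdots g(\xi_n)/\Pi_{n+1}$ has sum one.

Let $c(x)$ be the kernel of $(1-\mathcal L)^{-1}$ with respect to $a^D\sum_x$. We choose the Wick constant
$$C_a=\frac{r+1}2\sum_\xi\Gamma(\xi)\sum_{i<j}c(a\xi_i-a\xi_j).\tag{12}$$
It is of order $1$, $\log N$ and $N^{1/3}$ for $D=1,2,3$ respectively. So for $D\ge2$ the scaling window lies many widths away from the $N=\infty$ critical point. This agrees with [4,5]; the shift is absent from the scaling prescription of [3].

The theory with which we compare is the local one,
$$S_a(\phi)=a^D\sum_x\mathrm{tr}\Big[\tfrac12(\nabla_a\phi)^2+\tfrac s2\phi^2-\frac{(-\phi)^{n+1}}{n+1}+C_a\frac{(-\phi)^{n-1}}{n-1}\Big].\tag{13}$$
It satisfies (10) and (12) with $\mathcal L=\Delta_a$, the Laplacian of spacing $a$, with $\Gamma$ concentrated at $\xi=0$, and with $\mathcal R=0$. Its $Y(h)$ is the last integral in (8), taken over $\phi(x)=i+f(\varsigma_x)$ with $\varsigma_x$ real symmetric. The function $f$ acts on eigenvalues and preserves their modulus. It maps the negative and positive half axes onto the rays of angles $2\pi/3$ and $0$ for $n=2$, and $3\pi/4$ and $\pi/4$ for $n=3$. These are the Airy and Pearcey contours.

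Let $\mathbb T$ be the torus of side $\ell$, or $\mathbb R^D$ if $\ell=\infty$. Call $h$ *admissible* if it is a bounded continuous function on $\mathbb T$, with complex symmetric values, and $\mathrm{Im}\,h\ge2\eta$ for some $\eta>0$. It is evaluated at the lattice points of the centred cube of side $aL$.

**Theorem.** *Let $n=2$, $r\ge1$, $D\in\{1,2,3\}$, or let $n=3$, $D\in\{1,2\}$. Fix $m>0$ and $s\in\mathbb R$. Let $N\to\infty$ with the couplings (7) and with $aL\to\ell\in(0,\infty]$. Then $Y(h)\ne0$ for all large $N$ and all admissible $h$. There is a function $V(x;h)$ such that*
$$\lim\log\frac{Y(h+J)}{Y(h)}=\mathcal W_h[J]:=\int_0^1d\vartheta\int_{\mathbb T}dx\;\mathrm{tr}\,J(x)V(x;h+\vartheta J)\tag{14}$$
*whenever $h$ and $h+J$ are admissible and $J$ has compact support. Moreover:*

*(i) The local theory (13) has the same limit as $a\to0$, $aL\to\ell$. In particular the limit does not depend on $m$.*

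*(ii) The smeared connected correlation functions of the singlet field $\psi=\gamma(\sigma_0-\sigma)/b$ converge to the derivatives of $\mathcal W_h$ at $J=0$.*

*(iii) For $\ell=\infty$ the limit is Euclidean covariant.*

*(iv) The limit is not Gaussian. As $H\to\infty$,*
$$V(x;h+iH)\sim e^{i\pi/4}H^{1/2}\quad(n=2),\qquad V(x;h+iH)\sim iH^{1/3}\quad(n=3).\tag{15}$$

The volume may grow arbitrarily fast with $N$. For (ii) we note the exact identity, which follows from (2) and (6)–(8),
$$\log\big\langle e^{(J,\psi)}\big\rangle=\log\frac{Y(h+J)}{Y(h)}-\gamma\kappa a^2\big(J,\;h+\delta_{n2}C_a+\tfrac12J\big).\tag{16}$$
Its last term tends to zero.

We treat the vector models and the local theory together, always for small $a$. The constants $C,c$ may depend on $m,s,r,D,\eta,\|h\|_\infty$ and a lower bound for $aL$, but not otherwise on $a$ or $L$. The norm $|\cdot|$ of a matrix is the Hilbert–Schmidt norm. In the proofs we assume only $\mathrm{Im}\,h\ge\eta$.

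## 3. Complex contours and the Langevin equation

Let $\mathfrak S$ be the set of configurations with $y(x):=\mathrm{Im}\,\phi(x)>0$ at every site. Consider
$$d\phi=(F(\phi)+h)\,dt+\sqrt2\,a^{-D/2}\,d\mathcal B,\tag{17}$$
where the $\mathcal B(x)$ are independent two-sided Brownian motions in the real symmetric matrices, standard for the trace form. Let $X$ be the real stationary Gaussian process with the same noise and with drift $(\mathcal L-1)X$. Then $u=\phi-X$ obeys the ordinary differential equation
$$\partial_tu=F(X+u)-(\mathcal L-1)X+h.\tag{18}$$

For $\phi\in\mathfrak S$ define an operator on Hermitian matrix fields. In the vector models it is
$$A_\phi f(x)=-c_1f(x)+\frac1{\kappa a^2}\sum_\pm\sum_\xi(G^\pm_{\xi x})^*f(\xi)\,G^\pm_{\xi x}.\tag{19}$$
In the local theory, for $n=2$ and $n=3$ respectively, it is
$$A_\phi f=(\Delta_a-s)f-\phi^*f-f\phi,\qquad A_\phi f=\big(\Delta_a-s-C_a+3(\mathrm{Re}\,\phi)^2-y^2\big)f.\tag{20}$$

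If $f\ge0$ at all sites and $f(x)e=0$ for a vector $e$, then $e^*(A_\phi f)(x)e\ge0$. Looking at the first time at which a null vector appears gives a *maximum principle*. If $(\partial_t-A_\phi)f>0$ in a bounded region of points $z=(t,x)$, and $f>0$ outside it or at the initial time, then $f>0$ in the region.

**Lemma 1.** *Let $\phi=X+u$ and $\phi'=X+u'$ lie in $\mathfrak S$ and satisfy (18) with sources $h$ and $h'$, where $\mathrm{Im}\,h>0$. Put $\delta=\phi-\phi'$ and $p=\delta^*y^{-1}\delta$. Then*
$$(\partial_t-A_{\phi'})y'=\mathrm{Im}\,h',\qquad(\partial_t-A_{\phi'})p\le(h-h')^*(\mathrm{Im}\,h)^{-1}(h-h').\tag{21}$$
*These relations are pointwise. At a given $z$ they use only the equations for $\partial_ty$, $\partial_ty'$ and $\partial_t\delta$ at $z$.*

*Proof.* The resolvent identity gives
$$-\mathrm{Im}\,G_{xx}=b\sum_\xi G_{\xi x}^*\,y(\xi)G_{\xi x}=b\sum_\xi G_{x\xi}\,y(\xi)G_{x\xi}^*,\qquad G'_{xx}-G_{xx}=b\sum_\xi G_{x\xi}\,\delta(\xi)G'_{\xi x}.$$
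Hence $\mathrm{Im}\,F(\phi)=A_\phi y$, which is immediate for (20). This is the first claim.

With $T=y^{-1}\delta$ we have $\dot p=\dot\delta^*T+T^*\dot\delta-T^*\dot yT$. We use, for $y>0$,
$$U_2^*U_1+U_1^*U_2-U_1^*yU_1\le U_2^*y^{-1}U_2.\tag{22}$$
A real multiple of $\phi(x)$ in the force contributes the same multiple of $p$. The resolvent terms are bounded by (22) with $U_1=G_{x\xi}^*T$ and $U_2=\delta(\xi)G'_{\xi x}$. The off-diagonal terms of $\Delta_a$ are bounded with $U_1=T$, $U_2=\delta(\xi)$. The sources are bounded with $U_1=T$, $U_2=h-h'$ and $\mathrm{Im}\,h$ in place of $y$.

For the term $-\phi^2$, write $\phi^2-\phi'^2=\phi\delta+\delta\phi'$. Its contribution is exactly $-\phi'^*p-p\phi'$. The term $\phi^3$ contributes
$$p\,\big[3(\mathrm{Re}\,\phi')^2-y'^2-(\mathrm{Re}\,\delta)^2-(y+y')^2\big],$$
and we drop the last two terms. ∎

The point of (21) is that it is linear in $p$ and that its operator involves only the reference $\phi'$.

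We measure the size of $u$ by $\mathcal N=\mathrm{tr}\,y^{-1}+\mathrm{tr}\,u^*y^{-1}u$, which dominates $|u|$ and $|y^{-1}|$. If $\delta=u-w$ with $\mathrm{Im}\,w\ge1$, then
$$\mathrm{tr}\,p\le C|w|^2\mathcal N,\qquad\mathcal N\le C|w|^3(1+\mathrm{tr}\,p),\qquad|\delta|\le\mathrm{tr}\,p+(|w|\,\mathrm{tr}\,p)^{1/2}.\tag{23}$$
The first bound is the triangle inequality. The other two follow from $\mathrm{tr}\,p\ge\mathrm{tr}\,y-2\,\mathrm{tr}\,\mathrm{Im}\,w+\mathrm{tr}\,y^{-1}$ and from $|\delta|^2\le(|\delta|+|w|)\,\mathrm{tr}\,p$.

Introduce the weight
$$\langle z\rangle^2=1+t^2+\sum_{j=1}^D\Big(\frac{aL}\pi\sin\frac{\pi x_j}{aL}\Big)^2 .\tag{24}$$
The first and second derivatives of $\langle z\rangle$ are uniformly bounded.

The variance of $X(z)$ is $O(1/a)$ for $D=3$ and $O(\log(1/a))$ for $D\le2$. Also $E|X(t,x)-X(t',x)|^2\le Ca^{-D}|t-t'|$. So the supremum of $X$ at one site over a time $a^2$ has Gaussian tails on the scale of this variance bound. A union bound gives
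$$|X(z)|\le Ka^{-0.55/\nu}\langle z\rangle^{1/100},\tag{25}$$
with a random $K\ge1$ all of whose moments are bounded uniformly in $a$ and $L$.

**Lemma 2.** *Take the source $h+\zeta$ with $\mathrm{Im}\,\zeta\ge0$. The solution of (17) started from $\phi_0\in\mathfrak S$ at time $-T$ remains in $\mathfrak S$ for all later times, and*
$$\mathcal N(z)\le C\big((K+|\zeta|)/a\big)^C\langle z\rangle^{1/2}.\tag{26}$$
*The constant is independent of $T$, and for $\phi_0=i$ it is uniform in $a$ and $L$. As $T\to\infty$ the solution converges to a stationary solution, which is independent of $\phi_0$ and holomorphic in $\zeta$.*

*Proof.* In the vector models $\dot y\ge-c_1y+\eta$, so $y\ge ca^2$ and $\|G^\pm\|\le Ca^{-4}$. Then (18) reads
$$\dot u=-c_1u+O\big(a^{-8}(K+|\zeta|)\langle z\rangle^{1/100}\big),$$
which gives (26).

In the local theory put $\Theta=C(K+|\zeta|)a^{-1}\langle z\rangle^{1/100}$ with $C$ large. Take $u'=e^{i\pi/4}\Theta$ for $n=2$ and $u'=i\Theta$ for $n=3$. The source $h'$ defined by (18) is $O(a^{-2}\Theta^n)$. The trace of (21) gives
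$$(\partial_t-\Delta_a+\Theta)\,\mathrm{tr}\,p\le Ca^{-4}\Theta^{2n}.$$
A large multiple of $a^{-4}\Theta^{2n}$ is a supersolution that dominates the initial value. Now (23) gives (26). In both cases (26) keeps the solution from leaving $\mathfrak S$.

Next fix the lattice and take two solutions with the same source, both started before time $-T$. By (21) and the maximum principle, $p\le\vartheta(t)y'$ if this holds strictly at time $-T$ and
$$\dot\vartheta=-\eta\,\vartheta\big/\big(2\max_x|y'|\big).$$
By (26) we may take $\vartheta(-T)\le CT^C$, and $|y'|\le C(1+|t|)^{1/2}$. So $p\le CT^Ce^{-c\sqrt T}$ at bounded times, and the limit exists. It is holomorphic in $\zeta$ as a locally bounded limit of holomorphic functions. ∎

From now on $\phi$ and $u$ denote the stationary solution.

**Lemma 3.** *If $\mathrm{Im}\,h>0$ at every site, then $Y(h)\neq0$ and*
$$\frac{\partial\log Y}{\partial h(x)}=a^D\,E\,u(0,x).\tag{27}$$

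*Proof.* Let $\mathcal O$ be bounded and holomorphic on $\mathfrak S$. Let $f_t(\phi_0)$ be its expectation at time $t$ for the process started from $\phi_0$. This function is bounded and holomorphic in $\phi_0$. By the Markov property and Itô's formula,
$$\partial_tf_t=\sum_x\big(a^{-D}\partial_x^2+(F+h)\cdot\partial_x\big)f_t,$$
where $\partial_x$ is the complex gradient in $\phi_0(x)$.

Multiplied by $e^{-S_a+(h,\phi)}$, the right side is a holomorphic divergence. Each of our contours can be taken at a positive distance from the boundary of $\mathfrak S$, so Cauchy's estimates bound the derivatives of $f_t$ on it. There $F$ grows polynomially and the weight decays faster than exponentially. By Stokes' theorem, $\int e^{-S_a+(h,\phi)}f_t$ is independent of $t$.

Let $t\to\infty$, use Lemma 2, and take $\mathcal O=e^{i(J,\phi)}$ with $J$ real and $J\ge0$. We obtain
$$Y(h+iJ)=Y(h)\;E\,e^{i(J,\phi(0))}.$$
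If $Y(h)=0$, the entire function $Y$ therefore vanishes identically. Otherwise differentiation at $J=0$ gives (27), because $EX=0$.

It remains to exclude $Y\equiv0$. In the vector models this follows from uniqueness of the Fourier transform. In the local theory $Y\equiv0$ would make all moments vanish. Expanding the exponential of the quadratic part of (13), the one-site integral of $\exp\mathrm{tr}[(-\phi)^{n+1}/(n+1)+h\phi]$ would then vanish for all $h$. We may remove the shift by $i$ from its contour.

For $n=3$ and $h=0$ this integral is $\sqrt2\int_0^\infty e^{-t^4/4}dt\neq0$. For $n=2$ let $h\to+\infty$. The positive definite $\varsigma$ give a positive contribution of order $\exp(\frac23rh^{3/2})$, up to powers of $h$. All other $\varsigma$ give at most $\exp(\frac23(r-1)h^{3/2})$, again up to powers. So the integral is not zero. ∎

## 4. Wick polynomials

The semigroup $P_\tau=e^{\tau\mathcal L}$ is that of a symmetric random walk with covariance $2\tau$ and with jumps of order $a$ that have exponential tails. It contains a nearest neighbour walk as a convolution factor. Hence its kernel is $O(\tau^{-D/2})$ for $\tau\le1$, and $\mathrm{Lip}(P_\tau f)\le C\tau^{-1/2}\|f\|_\infty$.

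Write $[f]$ for the spatial Hölder seminorm of exponent $2/3$, and put
$$\|f\|_{-\alpha}=\sup_{0<\tau\le1}\tau^{\alpha/2}\|P_\tau f\|_\infty .\tag{28}$$
For $\tau\le1$ we have the product estimate
$$\|P_\tau(f\Xi)\|_\infty\le C\|\Xi\|_{-3/5}\big(\tau^{-3/10}\|f\|_\infty+\tau^{1/30}[f]\big).\tag{29}$$
Indeed,
$$P_\tau(f\Xi)-fP_\tau\Xi=\sum_{\tau'=\tau/2,\,\tau/4,\dots}P_{\tau-2\tau'}\big[P_{\tau'}(fP_{\tau'}\Xi)-fP_{2\tau'}\Xi\big],$$
and the bracket is at most $C[f]\,\tau'^{1/3}\tau'^{-3/10}\|\Xi\|_{-3/5}$.

For a constant symmetric matrix $w$, expand
$$X-s(X+w)-B(-X-w)+C_a(-X-w)^{n-2}=-(-w)^n+\sum_{k=0}^{n-1}\Xi_k(z)[w].\tag{30}$$
Here $\Xi_k$ is homogeneous of degree $k$ in $w$ and has real coefficients. For $0<\epsilon\le1$ put $X^\epsilon=P_\epsilon X$, and define $\Xi^\epsilon_k$ in the same way from the local expression
$$X^\epsilon-s(X^\epsilon+w)-\,:\!(-X^\epsilon-w)^n\!:\,.$$

Let $\chi_R=\chi(\langle z\rangle/R)$, where $\chi$ is continuous, $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. With $q=200$, $\alpha_0=6/5$ and $\alpha_k=3/5$ for $k\ge1$, put
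$$K_R=1+\sum_k\Big(\int dt\,\|\chi_R\Xi_k(t)\|_{-\alpha_k}^q\Big)^{1/q}.\tag{31}$$
Define $K_R^\epsilon$ by the same formula with $\Xi^\epsilon$. Let $d_R^\epsilon$ be the sum in (31) for $\Xi-\Xi^\epsilon$.

**Lemma 4.** *For $R\ge1$ and every finite $k\ge q$,*
$$\|K_R\|_{L^k}+\|K^\epsilon_R\|_{L^k}\le C_kR^{1/50},\qquad\|d^\epsilon_R\|_{L^k}\le C_kR^{1/50}(a+\epsilon)^c.\tag{32}$$

*Proof.* By (12) and Wick's theorem, each coefficient in (30) is a sum, with exponentially decaying weights, of Wick monomials of degree $j\le n$ in the entries of the $X(x+a\xi_i)$. Degree $n$ occurs only in $\Xi_0$. Replacing each factor by $X^\epsilon(x)$ gives the coefficient of $\Xi^\epsilon$.

There is one exception. For $n=3$, $\Xi_0$ also contains a sum of increments $X(x+a\xi)-X(x)$ with weights $O(e^{-c|\xi|}\log(1/a))$.

At fixed time, $X$ has spectral density at most $C(1+|\mathbf k|)^{-2}$ on the Brillouin zone. Put $\varrho=1.02$ for $D=3$ and $\varrho=0.02$ for $D\le2$. By convolution, a monomial of degree $j\geq1$ has spectral density at most $C(1+|\mathbf k|)^{-D+j\varrho}$. The spare exponent $0.02$ gives the same bound for its difference from the smoothed monomial, with an extra factor $(a|\xi|+\sqrt\epsilon)^{0.02}$. The exceptional increments gain a factor $(a|\xi|)^{0.02}$, which absorbs the logarithm.

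Test a monomial against $f=\chi_RP_\tau(x,\cdot)$. This function satisfies $\|f\|_1=P_\tau\chi_R(x)$ and $\|f\|_2^2\le C\tau^{-D/2}P_\tau\chi_R(x)$. Splitting the momentum sum at $|\mathbf k|=\tau^{-1/2}$ bounds the second moment by
$$C\tau^{-j\varrho/2}P_\tau\chi_R(x).$$
Deterministic terms obey this bound with $j=0$. Gaussian hypercontractivity gives the corresponding bounds for all moments.

Finally, $\|P_{2\tau}f\|_\infty\le C\tau^{-D/2q}\|P_\tau f\|_q$, and dyadic $\tau$ suffice in (28). Minkowski's inequality therefore bounds the $L^k$ norm of each term of (31) by
$$C_kR^{(D+1)/q}\sum_{\tau\ \rm dyadic}\tau^{\alpha/2-D/2q-j\varrho/4}.$$
Here $\alpha$ is the exponent assigned to that term. The exponent of $\tau$ is positive in every case that occurs. ∎

We enlarge $K$ so that also $K_R\le KR$ for $R=1,2,4,\dots$. By (32), its moments remain uniformly bounded.

## 5. Large sources

Let $|\zeta-iH|\le H/2$ with $H$ large. Let $M$ be the root of $(-M)^n=\zeta$ whose argument is $\frac12\arg\zeta$ for $n=2$ and $\frac13(\pi+\arg\zeta)$ for $n=3$. Put $\omega=-n(-M)^{n-1}$. Then
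$$\mathrm{Im}\,M\ge|M|/2,\qquad\mathrm{Re}\,\omega\ge|\omega|/2,\qquad|\omega|\asymp|M|^{n-1},\qquad H\asymp|M||\omega|.\tag{33}$$
In this section we assume, with a sufficiently small constant $c_0\le1/100$,
$$K_R\le c_0H^{1/9},\qquad K\le a^{-c_0},\qquad H\le a^{-c_0},\qquad2\le R\le1/(2a).\tag{34}$$

We construct a reference $u'=M+v$ that solves, for all times,
$$\partial_tu'=\mathcal Lu'+h+\zeta-(-u')^n+\chi_R\sum_k\Xi_k[u'].\tag{35}$$
Put $If(t)=\int_0^\infty e^{-\omega\tau}P_\tau f(t-\tau)\,d\tau$, and use the norm $\|f\|_\omega=\sup_t(\|f\|_\infty+|\omega|^{-1/3}[f])$. The smoothing bounds for $P_\tau$, estimate (29) and Hölder's inequality in time give
$$\|If\|_\omega\le\frac{C\|f\|_\infty}{|\omega|},\qquad\|I(\chi_R\Xi_0)\|_\omega\le CK_R,\qquad\|I(f\chi_R\Xi_k)\|_\omega\le\frac{CK_R\|f\|_\omega}{|\omega|^{2/3}}\quad(k\ge1).\tag{36}$$
The strongest singularity in these integrals is $\tau^{-1/3-3/5}$, and $14/15<1-1/q$. In the last bound the exact power is $|\omega|^{-7/10+1/q}$.

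Equation (35) becomes the fixed point problem
$$v=I\Big(h+\big[\zeta-(-M-v)^n+\omega v\big]+\chi_R\sum_k\Xi_k[M+v]\Big).$$
The square bracket is $O(|M|^{n-2}|v|^2)$. By (36), the map preserves a ball of radius $CK_R|M|^{2/3}$. Its Lipschitz constant there is at most $CK_R|M|^{-1/3}\le\frac12$, by (34). So there is a solution with
$$\|v\|_\omega\le CK_R|M|^{2/3}\le|M|/4,\qquad y'=\mathrm{Im}\,u'\ge|M|/4.\tag{37}$$
The same construction applies to $\Xi^\epsilon$ if $K_R^\epsilon\le c_0H^{1/9}$. By (36), the two solutions differ by at most $C_Hd_R^\epsilon$.

The roughest term $\Xi_0$ is real, so it drops out of the imaginary part of (35). Write that part with the operator $\partial_t-\mathcal L+|\omega|$ on the left. The terms without $\Xi$ are $O(|\omega||M|)$. The gradient bound for $P_\tau$ and (29) then give
$$\mathrm{Lip}\,y'\le C|\omega|^{1/2}|M|.\tag{38}$$

For the stationary solution with source $h+\tilde\zeta$, $\mathrm{Im}\,\tilde\zeta\ge0$, define
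$$\mathcal N_*(\tilde\zeta)=\sup_ze^{-\langle z\rangle}\mathcal N(z).$$
It is finite by (26).

**Lemma 5.** *Assume (34). Let $u$ be the stationary solution with source $h+\tilde\zeta$, and let $p=(u-u')^*y^{-1}(u-u')$. For $\langle z\rangle<R$,*
$$\mathrm{tr}\,p(z)\le C\big(|\tilde\zeta-\zeta|+a^{1/20}\big)^2+CHe^{2\langle z\rangle-R/2}\,\mathcal N_*(\tilde\zeta).\tag{39}$$

*Proof.* Put $\phi'=X\mathbf 1_{\langle z\rangle\le1/a}+u'$, and use $\delta=\phi-\phi'$ to define $p$ everywhere. By (25) and (34), $\|\phi'\|_\infty^\nu\le Ca^{-3/5}$, so (10) applies to $\phi'$.

In the region $Q=\{\langle z\rangle<R\}$ define $h'$ by $\partial_tu'=F(\phi')-(\mathcal L-1)X+h'$. Comparing with (30) and (35), $h'$ differs from $h+\zeta$ by three terms:

* freezing $u'$ at the point $x$ inside $B$ costs $Ca^{2/3}[u']\,a^{-3/5}$, and $[u']\le CH$;
* the remainder $\mathcal R$ costs $Ca^{1/5}$;
* the truncation of $X$ costs an amount exponentially small in $1/a$.

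Hence $|h'-h-\zeta|\le Ca^{1/20}$. By Lemma 1,
$$(\partial_t-A_{\phi'})y'\ge H/4,\qquad(\partial_t-A_{\phi'})p\le C\big(|\tilde\zeta-\zeta|+a^{1/20}\big)^2\qquad\text{in }Q.$$

Let $W=e^{2\langle z\rangle}$. We claim that $(\partial_t-A_{\phi'})(Wy')\ge0$ in $Q$. In the vector models the Neumann series gives
$$\sum_\pm(G'^\pm_{\xi x})^*y'(\xi)G'^\pm_{\xi x}=\nu g_{x\xi}^2\,y'(\xi)+O\big(a^2\|\phi'\|^\nu_\infty|M|e^{-c|x-\xi|/a}\big),$$
because the first order terms cancel when $n=3$. Therefore
$$A_{\phi'}(Wy')-WA_{\phi'}y'=\mathcal L(Wy')-W\mathcal Ly'+O(a^{2/5}|M|W).$$
In the local theory this holds without the error term.

The right side, and also $\dot Wy'$, is $O\big((|M|+\mathrm{Lip}\,y')W\big)$. By (33) and (38) this is $O(|\omega|^{-1/2}HW)$, which is less than $HW/4$. The claim follows.

Outside $Q$, (23) and (25) give $\mathrm{tr}\,p\le CH\langle z\rangle^4\mathcal N$. Thus $\mathrm{tr}\,p\le CHe^{-R/2}\mathcal N_*W$ there. The maximum principle yields
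$$p\le C\Big[\frac{(|\tilde\zeta-\zeta|+a^{1/20})^2}H+\frac{He^{-R/2}\mathcal N_*}{|M|}\,W\Big]y'\qquad\text{in }Q.$$
Since $|y'|\le C|M|\le CH$, this proves (39). ∎

## 6. The double scaling limit

First we remove the powers of $1/a$ from (26).

**Lemma 6.** *Almost surely, for all $\tilde\zeta$ with $\mathrm{Im}\,\tilde\zeta\ge0$,*
$$\mathcal N_*(\tilde\zeta)\le C(K+|\tilde\zeta|)^C.\tag{40}$$

*Proof.* Put $\tilde K=K+|\tilde\zeta|$, and let the supremum $\mathcal N_*$ be attained at $z_0$. Fix a small $c'>0$. If $\tilde K\ge a^{-c'}$ or $\langle z_0\rangle\ge a^{-c'}$, then (40) follows from (26).

Otherwise let $R$ be the least power of two above $4\langle z_0\rangle+C'\tilde K$. Put $H=(KR/c_0)^9$ and $\zeta=iH$. For $c'$ small, (34) holds. Then (23) and (39) at $z_0$ give
$$\mathcal N_*\le Ce^{-\langle z_0\rangle}H^{3/2}(H+|\tilde\zeta|)^2+CH^{5/2}e^{-R/4}\mathcal N_*.$$
Since $H\le CR^{18}$, the last coefficient is at most $\frac12$ when $C'$ is large. The first term is at most $C\tilde K^C$. ∎

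By translation invariance, all moments of $u(0,x)$ are now bounded uniformly in $a$, $L$ and $x$.

**Lemma 7.** *Let $a\to0$ and $aL\to\ell$. Let the lattice sources be uniformly bounded, have imaginary part at least $2\eta$, and converge locally uniformly to an admissible source. Then $E\,u(0,0)$ converges. The limit is the same for the vector model and for the local theory.*

*Proof.* Write the lattice source as $h+i\eta$, so that $\mathrm{Im}\,h\ge\eta$. Let $U(\zeta)$ be the value of $u(0,0)$ for the source $h+\zeta$. We need $U(i\eta)$.

*Step 1: large sources.* Fix $H$ large and $R=H^3$. Let $\Omega_H$ be the event that $K\le H$ and $K_R\le c_0H^{1/9}$. Since $3/50<1/9$, Lemma 4 shows that its complement has probability $O(H^{-k})$ for every $k$. On $\Omega_H$, for small $a$, (23), (39) and (40) give
$$|U(\zeta)-u'(0,0;\zeta)|\le CH^C\big(a^{1/20}+e^{-H^3/4}\big)\qquad\text{for }|\zeta-iH|\le H/2.\tag{41}$$

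*Step 2: continuation to $\zeta=i\eta$.* Expand $U=\sum_jU_j\mathfrak z^j$ in the variable $\mathfrak z=(\zeta-iH)/(\zeta+iH)$. For every real vector $e$, the function $e^TUe$ has positive imaginary part in the unit disc. Carathéodory's inequality says that each Taylor coefficient of index $j\ge1$ of such a function is at most twice the imaginary part at the centre. With (40), this gives $|U_j|\le CH^C$ on $\Omega_H$.

The point $\mathfrak z_0$ corresponding to $\zeta=i\eta$ satisfies $|\mathfrak z_0|\le1-\eta/H$. So the terms with $j>H^2$ contribute at most $CH^Ce^{-\eta H}$. The other coefficients are Cauchy integrals over $|\mathfrak z|=1/5$, a circle on which (41) applies. Define the linear functional
$$\mathcal E_H[f]=\sum_{j\le H^2}\mathfrak z_0^j\oint_{|\mathfrak z|=1/5}\frac{d\mathfrak z}{2\pi i\,\mathfrak z^{j+1}}\,f(\zeta(\mathfrak z)).$$
On $\Omega_H$ we obtain
$$\big|U(i\eta)-\mathcal E_H[u'(0,0;\cdot)]\big|\le CH^C\Big(e^{-\eta H}+5^{H^2}\big(a^{1/20}+e^{-H^3/4}\big)\Big).\tag{42}$$
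The right side vanishes when first $a\to0$ and then $H\to\infty$.

*Step 3: smoothing.* Let $v^{\epsilon,j}$ be the $j$-th Picard iterate, started from zero, of the fixed point problem of Section 5 with data $\Xi^\epsilon$. It is defined for every realization of the noise. On $\Omega_H\cap\{K^\epsilon_R\le c_0H^{1/9}\}$ it differs from $v$ by at most $C_H(d_R^\epsilon+2^{-j})$.

By (32) and (42), for any tolerance we can choose $H$, and then $\epsilon$ and $j$, with the following property. For all small $a$, the variable $\mathcal E_H[M+v^{\epsilon,j}(0,0;\cdot)]$ approximates $U(i\eta)$ in probability to within that tolerance.

*Step 4: the smoothed problem.* Fix $H$, $\epsilon$ and $j$. The Fourier symbol of $-\mathcal L$ tends to $\mathbf k^2$ and is comparable to $\mathbf k^2$ on the Brillouin zone. So the covariance of $X^\epsilon$ converges to that of its continuum counterpart on $\mathbb R\times\mathbb T$. Its increments have variance at most $C_\epsilon(|t-t'|+|x-x'|^2)$. Hence $X^\epsilon$ converges in law, locally uniformly. By Skorokhod's theorem we may assume almost sure convergence.

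By the central limit theorem, $P_\tau$ maps uniformly bounded, locally uniformly convergent sequences to sequences of the same kind, and the limit operator is $e^{\tau\Delta}$. Induction on $j$ and dominated convergence show that $v^{\epsilon,j}$ converges, uniformly in $\zeta$ on the circle. Its limit is defined by continuum quantities alone and is the same for both models.

Steps 3 and 4 show that the laws of $U(i\eta)$, for the two models taken together, are Cauchy in the bounded Lipschitz metric. The moment bound (40) gives convergence of the means. ∎

We can now prove the theorem. The absence of zeros is Lemma 3. Let $V(0;h)$ be the limit in Lemma 7 and put $V(x;h)=V(0;h(x+\cdot))$. By (27),
$$\log\frac{Y(h+J)}{Y(h)}=\int_0^1d\vartheta\;a^D\sum_x\mathrm{tr}\,J(x)\,E\,u(0,x;h+\vartheta J).\tag{43}$$
Lemmas 6 and 7 and dominated convergence give (14) and (i).

On any finite-dimensional space of test functions, (43) is holomorphic and locally uniformly bounded. So all its derivatives converge, and (16) gives (ii).

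For $\ell=\infty$, the continuum approximations of Step 4 are covariant under rotations and reflections about the origin. Translation covariance holds by the definition of $V$. This gives (iii).

For (iv), use (41) at $\zeta=iH$ together with (32) and (37), and bound the complement of $\Omega_H$ by (40). This yields
$$|V(x;h+iH)-M|\le CH^{3/50}|M|^{2/3}+o(1)=o(|M|),\tag{44}$$
which is (15). A diagonal argument in Lemma 7 shows that $V$ is continuous under bounded, locally uniform convergence of sources with a common $\eta$. If $\mathcal W_h$ were quadratic, $V(x;h+J)$ would be affine in $J$. Letting $J$ tend to the constant $iH$, we would find that $V(x;h+iH)$ is affine in $H$. This contradicts (15), and the proof is complete.

The theorem has the following limits of scope. The vector models keep their lattice cutoff, which disappears only on the scale of the singlet field. Convergence at real $h$ is not asserted. Finally, power counting allows all $D<2(n+1)/(n-1)$. The remaining cases, $D=4,5$ for $n=2$ and $D=3$ for $n=3$, need further renormalization in (35) and are not treated here.
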